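\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\mm}{{\mathsf m}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trace}{trace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy

\title{Statistical inference with $F$-statistics in misspecified sub-models:
sharp conditions on moments and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $F$-test in a linear sub-model with $p$ regressors and $n$
observations, when the response depends on $d>p$ explanatory variables that are
linear mixtures of independent components. The error of such a sub-model is
uncorrelated with its regressors but need not be independent of them. Leeb and
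Steinberger showed that the test is asymptotically valid for most mixing
matrices if $n^2/\log d\to0$, assuming twenty moments and bounded densities.
We determine how large $d$ has to be. If $p/n\to\rho\in(0,1)$ and moments of
order $r\in(2,4]$ are bounded, then uniform validity for most mixing matrices
holds if and only if $n/d^{r-2}\to0$. For $r>3$, the test is valid for every
$d$ and every mixing matrix, and the number three cannot be lowered.
Corresponding conditions are obtained for all $1\le p\le\rho n$.
\end{abstract}

\section{Introduction}

The $F$-test is routinely used to decide whether a fitted regression explains
anything at all, even if the fit omits many relevant variables. The omitted
variables then become part of the error, whose conditional mean and variance
may depend on the included regressors. \citet{Lee19} study this problem when
$p$ out of $d$ explanatory variables are fitted to $n$ observations, the
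explanatory variables being mixtures of independent components. They show that
the $F$-statistic is approximately $F$-distributed, for most mixing matrices,
if $p/n\to\rho\in(0,1)$ and $n^2/\log d\to0$. Their components have bounded
densities and twenty moments, and their error has more than eight moments.
On the basis of simulations, they suggest that the condition on $d$ may be
unnecessary. We find the condition that replaces it. With moments of order
$r\in(2,4]$, and without densities, it is
$$
n/d^{\,r-2}\quad\longrightarrow\quad0,
$$
and it is both sufficient and necessary; cf. Theorems~\ref{t1} and~\ref{t2}.
For $r>3$, no restriction on $d$ or on the mixing matrix remains. Both
theorems also cover $p=o(n)$, including fixed $p$. With four moments, for
example, validity for most mixing matrices requires nothing but $n\to\infty$
and $d\to\infty$. We do not treat $p/n\to1$ or serially dependent observations.

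For correctly specified models with many regressors, the $F$-test is analyzed
by \citet{Ana12}, \citet{Wan13} and \citet{Ste16}. Finite-sample robustness
bounds are given by \citet{Xia26}, whose double robustness theorem assumes that
errors and design are independent. Closest to our setting, apart from
\citet{Lee19}, are central limit theorems for $R^2$, a monotone function of the
$F$-statistic: see \citet{Zhe14} and in particular \citet{Li24}, who treat a
general independent components model, as well as \citet{Hon25} for an adjusted
statistic. For light tails and $p$ proportional to $n$, the fact that $d$ need
not be much larger than $p$ should be credited to this line of work, which also
covers fixed alternatives. Its limit theory is expressed through the kurtosis
of the components, and thus concerns the case of at least four moments. To our
knowledge, validity with infinite kurtosis, the trade-off between $r$, $n$,
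$p$ and $d$, and the necessity of that trade-off are new. A transition at the
third moment is also known for a different class of statistics, namely linear
spectral statistics of sample correlation matrices with i.i.d.\ entries; see
\citet{Hei21} and \citet{LiP24}.

Technically, \citet{Lee19} show that the conditional mean and variance of the
error are nearly constant, and this step forces $d$ to be so large. We do not
use conditional moments. We exchange the errors for Gaussian ones, one
observation at a time, by Lindeberg's method \citep[cf.][]{Cha06}, together
with leave-one-out expansions as in \citet{ElK13}. The main work lies in two
estimates that need only $r$ moments: a covariance bound between the squared
error and the leverage of an observation, and a delocalization bound for the
least squares estimator. The smallest eigenvalue of the Gram matrix is handled
by the small-ball method of \citet{Kol15}; see \citet{Yas16} for related bounds.

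Sections~\ref{true} and~\ref{sub} introduce the data-generating model and the
sub-model, in the notation of \citet{Lee19}. Section~\ref{main} contains the
main result, and Section~\ref{sharp} shows that its conditions are sharp. All
proofs are in the appendix.

\section{The true model}\label{true}

The response is generated by
\begin{equation}\label{y}
y\quad=\quad\vartheta+\theta'z+\epsilon,
\qquad\qquad z\quad=\quad\mu+\Sigma^{1/2}R\tilde z.
\end{equation}
Here $\vartheta\in\R$, $\theta,\mu\in\R^d$, $\Sigma$ is positive definite, and
$R$ is a fixed element of the orthogonal group $\mathcal O_d$. The error
$\epsilon$ is independent of $z$ and has mean zero and variance
$\sigma^2\ge0$. We write $\nu_d$ for the Haar probability measure on
$\mathcal O_d$, and $\mathcal L(\cdot)$ for the law of a random element.

For $r\in(2,4]$ and $L<\infty$, let $\mathcal F_{d,r}(L)$ be the class of laws
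of $\tilde z$ under which the components are independent and satisfy
$$
\E\tilde z_j=0,\qquad\E\tilde z_j^2=1,\qquad\E|\tilde z_j|^r\le L.
$$
The components may be discrete or skewed, and their laws may differ.

\section{The sub-model and the $F$-test}\label{sub}

Let $x=M'z$, where $M$ is a $d\times p$ matrix of rank $p<d$. The sub-model is
$$
y\quad=\quad\beta_0+\beta'x+e,
$$
where $\beta_0+\beta'x$ is the best linear predictor of $y$ from $x$, so that
$\beta=(M'\Sigma M)^{-1}M'\Sigma\theta$. We assume throughout that $s^2=\E e^2$
is positive, as is automatic if $\sigma>0$.

Given $n>p+1$ i.i.d.\ observations, collected in $Y$ and $X$, the hypothesis
$H_0:\beta=0$ is tested with
$$
\hat F_n\quad=\quad\frac{|(P_{\iota,X}-P_\iota)Y|^2}{p\,\hat s^2},
\qquad\qquad\hat s^2\quad=\quad\frac{|(I_n-P_{\iota,X})Y|^2}{n-p-1}.
$$
Here $|\cdot|$ is the Euclidean norm, $\iota=(1,\dots,1)'$, and $P_{\dots}$
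projects orthogonally onto the span of the indicated columns. We set
$\hat F_n=0$ if $[\iota,X]$ is rank-deficient or $\hat s^2=0$.

Put $\tilde M=R'\Sigma^{1/2}M$, and let $b_1',\dots,b_d'$ be the rows of
$\tilde M(\tilde M'\tilde M)^{-1/2}$. The standardized regressors and the
standardized error are then
\begin{equation}\label{bw}
\sum_{j=1}^db_j\tilde z_j\qquad\text{and}\qquad
\frac es\;=\;\sum_{j=1}^dw_j\tilde z_j+\frac\epsilon s,
\end{equation}
where the $w_j$ are the entries of $(I_d-P_{\tilde M})R'\Sigma^{1/2}\theta/s$.
The weight with which a single component can enter the regressors is measured by
$$
\ell\quad=\quad\ell(M,\Sigma,R)\quad=\quad\max_{1\le j\le d}|b_j|^2
\quad\in\quad[p/d,\,1].
$$

\section{Main result}\label{main}

Let $\Delta=\Var(\beta'x)/s^2$, and let $F_{p,n-p-1,\lambda}$ be the c.d.f.\ of
the $F$-distribution with non-centrality parameter $\lambda$. Dimensions and
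moments enter our results through the single function
$$
\eta(t)\quad=\quad\frac{K^{2-r/2}\;t^{\,r/2-1}}{\sqrt p},
\qquad\text{where}\qquad K=\min\{n,\;n^{1/2}p^{3/4}\}.
$$

\begin{theorem}\label{t1}
Fix $r\in(2,4]$, $\rho\in(0,1)$, finite constants $L$ and $\gamma$, and a
non-negative sequence $\gamma_n\to0$. For each $n$, let $1\le p\le\rho n$,
$d>p$ and $\ell_n\in(0,1]$, and set
$$
\mathbb U\quad=\quad\mathbb U(M,\Sigma)\quad=\quad
\{R\in\mathcal O_d:\ \ell(M,\Sigma,R)\le\ell_n\}.
$$
Then $\mathbb U=\mathcal O_d$ if $\ell_n=1$, and $\nu_d(\mathbb U)\ge1-1/d$ if
$\ell_n=\min\{1,(2p+8\log d)/d\}$. Let $\Xi_n$ denote
\begin{equation}\label{xi1}
\sup_{t\in\R}\left|\P(\hat F_n\le t)-F_{p,n-p-1,n\Delta}(t)\right|.
\end{equation}
If $\eta(\ell_n)\to0$ as $n\to\infty$, then
$$
\sup_M\;
\sup_{\substack{\vartheta,\theta,\mathcal L(\epsilon),\mu,\Sigma\\
\E|\epsilon|^r\le L\sigma^r\\
\Delta\le\gamma\sqrt p/n+\gamma_np\,n^{-4/r}}}\;
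\sup_{\mathcal L(\tilde z)\in\mathcal F_{d,r}(L)}\;
\sup_{R\in\mathbb U}\;\;\Xi_n\quad\longrightarrow\quad0.
$$
If also $p\to\infty$, then the same holds with $\Xi_n$ replaced by
\begin{equation}\label{xi2}
\left|\P\Big(\hat F_n>F^{-1}_{p,n-p-1,0}(1-\alpha)\Big)
-\Phi\Big(-\Phi^{-1}(1-\alpha)+n\Delta\sqrt{\tfrac{1-p/n}{2p}}\Big)\right|
\end{equation}
for any fixed $\alpha\in(0,1)$, where $\Phi$ is the standard normal c.d.f.
\end{theorem}

\begin{remark}\normalfont\label{prop}
Suppose that $p/n$ has a limit in $(0,1)$. For $r>3$, we have $\eta(1)\to0$, so
that the theorem applies to all $d$ and all $R$. The case $r=4$ contains
Theorem~4.1 of \citet{Lee19}, including its version with $\Delta\to0$
arbitrarily slowly. For $r\le3$, the theorem applies to all $R$ outside a set
of measure at most $1/d$ whenever $n/d^{r-2}\to0$; cf. Remark~\ref{match}.
That set is explicit and does not depend on the law of $\tilde z$.
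At the boundary $r=3$, all $d$ and all $R$ are again allowed if the variables
$|\tilde z_j|^3$ are uniformly integrable; cf. Remark~\ref{third}.
In particular, for i.i.d.\ components with a fixed law, a finite third moment
suffices.
\end{remark}

\begin{remark}\normalfont
For general $p\le\rho n$, the condition $\eta(1)\to0$, which gives validity for
all $d$ and all $R$, reads
$$
\frac p{n^{4-r}}\to\infty\quad\text{if }3<r\le\tfrac{10}3,
\qquad\qquad
\frac p{n^{(8-2r)/(3r-8)}}\to\infty\quad\text{if }\tfrac{10}3\le r\le4.
$$
For $r=4$, this is just $p\to\infty$. Still for $r=4$, the second choice of
$\ell_n$ gives $\eta(\ell_n)\le2/\sqrt d+8(\log d)/d$. Hence $d\to\infty$
suffices for most $R$, however slowly $d$ grows compared to $n$.
\end{remark}

\section{Sharpness analysis}\label{sharp}

Since $\ell\ge p/d$, the best one can hope for in Theorem~\ref{t1} is the
condition $\eta(p/d)\to0$. If this condition fails, then the test can
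over-reject even when $R$ is drawn at random. The cause is a rare large value
of one component, which inflates the error and the leverage of the same
observation.

\begin{theorem}\label{t2}
Fix $r\in(2,4]$, $\rho,\alpha\in(0,1)$ and $L\ge4$. For each $n$, let
$1\le p\le\rho n$ and $d>p$. Take any $M$ and $\Sigma$, any $\theta$ with
$M'\Sigma\theta=0$ and $\theta'\Sigma\theta=1$, and $\epsilon\sim N(0,1)$; in
particular, $H_0$ holds for every $R$. If $\eta(p/d)$ does not converge to
zero, then there are laws in $\mathcal F_{d,r}(L)$, with i.i.d.\ symmetric
components whose density is bounded by one, such that
$$
\limsup_{n\to\infty}\;\int\P\Big(\hat F_n>F^{-1}_{p,n-p-1,0}(1-\alpha)\Big)
\,\nu_d(dR)\quad>\quad\alpha.
$$
If $\eta(p/d)\to\infty$ and $p^{3/2}/n\to\infty$, then these laws can be chosen
so that the integral converges to one.
\end{theorem}

\begin{remark}\normalfont\label{match}
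Under the assumptions of Theorem~\ref{t2}, the conclusion of Theorem~\ref{t1}
fails for every choice of sets $\mathbb U$ with $\nu_d(\mathbb U)\to1$, even
if these may depend on the law of $\tilde z$. This has two consequences.

(i) Validity uniformly over all $d$ and all $R$ holds if and only if
$\eta(1)\to0$. For necessity, take $d=p+1$.

(ii) If $p\ge\log n$, then validity for most $R$ holds if and only if
$\eta(p/d)\to0$. For sufficiency, let $\ell_n$ be the second choice in
Theorem~\ref{t1}. If $\log d\le4p/(r-2)$, then $\ell_n$ is of the order $p/d$.
Otherwise $n^2\le d^{(r-2)/2}$, and
$\eta(\ell_n)^2\le n^2(10(\log d)/d)^{r-2}$ tends to zero anyway.
For $p$ proportional to $n$, $\eta(p/d)^2$ is of the order $n/d^{r-2}$, which
gives the condition stated in the introduction.

For $p<\log n$ and $r<4$, our sufficient and necessary conditions for most $R$
differ by a logarithmic factor in $d$.
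\end{remark}

\begin{remark}\normalfont
The simulations of \citet{Lee19} show over-rejection for $t$-distributed and
exponential components, and under-rejection for uniform and Bernoulli ones,
a pattern left unexplained there. With finite fourth moments, the classical
sandwich formula predicts these signs. Let $n\to\infty$ with everything else
fixed and $\beta=0$. By \eqref{bw} and the central limit theorem, $p\hat F_n$
converges in law to the squared norm of a centered Gaussian vector with
covariance matrix
$$
I_p+\sum_{j=1}^d(\E\tilde z_j^4-3)\,w_j^2\,b_jb_j'.
$$
This limit is stochastically at least as large as $\chi^2_p$ if all excess
kurtoses are positive, and at most as large if they are negative.
\end{remark}

\begin{appendix}
\section{Proofs}

We first fix notation and collect some standard inequalities. We write
$\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\|Z\|_a$
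for the $L^a$-norm of a random variable, and $|\cdot|_a$ for the $\ell^a$-norm
of a vector. The positive constants $C$ and $c$ do not depend on $n$ and may
change from line to line, and $n$ is always taken sufficiently large. Bounds
and $o(\cdot)$-terms are uniform in the vectors, matrices and indices involved.

Let
$\xi=(\xi_0,\dots,\xi_{d+2})'=(1,\tilde z',\epsilon/\sigma,\xi_{d+2})'$,
where $\xi_{d+2}$ is an additional independent $N(0,1)$ variable. If
$\sigma=0$, let $\xi_{d+1}$ be another such variable. Set $q=p+1$, and let $B$
be the $(d+3)\times q$ matrix with rows $(1,0,\dots,0)$, then $(0,b_j')$ for
$1\le j\le d$, and finally two rows of zeros. We denote these rows by $b_j'$,
$0\le j\le d+2$. Then $B'B=I_q$, $\sum_{j\ge1}|b_j|^2=p$, and $|b_j|^2\le\ell$
for $j\ge1$. Call a unit vector $w$ \emph{admissible} if $B'w=0$; this
implies $w_0=0$.

By affine invariance of $\hat F_n$ and by \eqref{bw}, we may assume that the
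regressors, from now on including the constant, are $x=B'\xi$, and that
\begin{equation}\label{std}
y=e+\bar v'\xi,\qquad e=w^e{}'\xi.
\end{equation}
Here $w^e$ is admissible with $w^e_{d+2}=0$, and $\bar v$ lies in the column
space of $B$, with $\bar v_0=0$ and $|\bar v|^2=\Delta$.

For independent centered $Z_j$ and $1\le a\le2$, we have
$\E|\sum Z_j|^a\le2\sum\E|Z_j|^a$ \citep{Bah65}. For martingale differences
$Z_j$, we have $\|\sum Z_j\|_r^2\le C\sum\|Z_j\|_r^2$, by the inequalities of
\citet{Bur73} and Minkowski. Hence, for any vector $u$ and matrix $N$,
\begin{equation}\label{mom}
\begin{gathered}
\|u'\xi\|_r\le C|u|,\qquad
\Big\|\sum_{j\ne k}N_{jk}\xi_j\xi_k\Big\|_r\le C\|N\|_F,\\
\E\Big|\sum_ju_j(\xi_j^2-1)\Big|^{r/2}\le C\sum_{j\ge1}|u_j|^{r/2}.
\end{gathered}
\end{equation}
The products $\xi_j\xi_k$, $j<k$, are centered and orthonormal. For admissible
$w$ and any $u$, we will use the decomposition
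\begin{equation}\label{dec}
(w'\xi)(u'\xi)-w'u\;=\;Q_u+\sum_{j\ge1}w_ju_j(\xi_j^2-1),\qquad
Q_u=\sum_{j\ne k}w_ju_k\xi_j\xi_k,
\end{equation}
and the following consequence of H\"older's inequality:
\begin{equation}\label{hol}
\sum_j|w_ju_j|^{r/2}\;\le\;|u|^{2-r/2}\max_{j\ge1}|u_j|^{r-2}.
\end{equation}

\begin{lemma}\label{eig}
Let $p\le\rho n$, and let $x_1,x_2,\dots$ be i.i.d.\ copies of $x$. With
probability at least $1-Ce^{-cn}$, the smallest eigenvalue of
$\sum_{i=1}^{n-2}x_ix_i'$ is at least $cn$.
\end{lemma}

\begin{proof}
We use the bounded differences inequality \citep{McD89}: a function of $m$
independent variables that changes by at most $a$ in each argument deviates
from its mean by more than $t$ with probability at most $2\exp(-2t^2/(ma^2))$.

Split the vectors into groups of sizes $n_1=\lfloor(1+\rho)n/2\rfloor$ and
$n_2=n-2-n_1$, with Gram matrices $S_1$ and $S_2$. Let $\lambda=\kappa n$ for a
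constant $\kappa>0$ to be chosen, and let $\tau=\trace(S_1+\lambda I)^{-1}$. For
$i\le n_1$, put $G_i=(S_1-x_ix_i'+\lambda I)^{-1}$ and $h_i=x_i'G_ix_i$.
Then $\trace G_i\ge\tau$, and \eqref{mom} gives
$\E|h_i-\trace G_i|\le Cq^{2/r}/\lambda\to0$. Replacing one $x_i$ changes $\tau$
by at most $1/\lambda$, so that $\P(|\tau-\E\tau|>t)\le2\exp(-2t^2\kappa^2n)$.
From
$$
q\;\ge\;\trace\big(S_1(S_1+\lambda I)^{-1}\big)\;=\;\sum_{i\le n_1}\frac{h_i}{1+h_i}
$$
we thus obtain $\E\tau/(1+\E\tau)\le2\rho/(1+\rho)+o(1)$. Hence there is a
constant $\tau_0$, depending on $\rho$ but not on $\kappa$, such that
$\tau\le\tau_0$ outside an event of exponentially small probability.

Condition on the first group, assume that $\tau\le\tau_0$, and let
$\mathcal T=\{a:|a|=1,\ a'S_1a\le\lambda\}$ and $f(t)=\min\{1,|t|\}$. Since
$\E(a'x)^2=1$ and $\|a'x\|_r\le C$, the Paley--Zygmund inequality gives
$\E f(a'x)\ge c_0>0$ for all unit vectors $a$. Let $s_i$ be independent random
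signs. Symmetrization and contraction \citep[Lemma~6.3 and Theorem~4.12]{Led91}
give, with sums over the second group,
$$
\E\sup_{a\in\mathcal T}\Big|\sum_i\big(f(a'x_i)-\E f(a'x)\big)\Big|
\;\le\;4\,\E\sup_{a\in\mathcal T}\Big|a'\sum_is_ix_i\Big|
\;\le\;4\sqrt{2\lambda n_2\tau_0}.
$$
The last step uses $a'(S_1+\lambda I)a\le2\lambda$ and $\E xx'=I_q$. Choose
$\kappa$ so that this bound is at most $c_0n_2/4$. By bounded differences,
$\sum_if(a'x_i)\ge c_0n_2/2$ for all $a\in\mathcal T$, up to an exponentially
small probability. Then $a'S_2a\ge c_0^2n_2/4$ on $\mathcal T$, while
$a'S_1a>\kappa n$ for all other unit vectors.
\end{proof}

The next three lemmas concern the case where $p\to\infty$. Set $\delta=\sqrt p/n$ and
$$
\omega\;=\;\max_{j\ge1}\;\E\big[\xi_j^2\min\{1,|b_j|^2\xi_j^2/n\}\big].
$$
Besides $p\le\rho n$ and bounded $r$-th moments, these lemmas assume that
\begin{equation}\label{ass}
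\begin{gathered}
p\to\infty,\qquad\eta(\ell)=O(1),\qquad\omega=o(\delta),\\
\text{and, if $K<n$,}\qquad|b_j|^2\xi_j^2\le2K\quad\text{for all }j\ge1.
\end{gathered}
\end{equation}
The proof of Theorem~\ref{t1} will reduce matters to this situation. Define
$$
\zeta=(\ell/n)^{r/2-1},\qquad\varphi=p^{r/4}n^{-1/2-r/4},\qquad
\bar\omega=\omega+1/n+\delta\varphi^{1-2/r}.
$$
Then $n^{-3/2}\le\varphi\le n^{-1/2}$, $\varphi=o(p^{r/4}/n)$ and
$\bar\omega=o(\delta)$. Since $\zeta=\eta(\ell)\,\delta\,(n/K)^{2-r/2}$ and
$np\le K^2\le n^2$, we also have
\begin{equation}\label{zeta}
\zeta K/n\le C\delta,\qquad\zeta(p/n)^{1-r/4}\le C\delta,\qquad
\delta^{r/2}+\zeta p/n\le C\varphi.
\end{equation}
Finally, let $\psi(t)=1/(1+t)$ and $\mm(t)=\min\{|t|,t^2\}$. We will use that
$\mm(t)\le|t|^{r/2}$, that $\mm(t+t')\le4\mm(t)+4\mm(t')$, and that
$\mm(at)\le a^2\mm(t)$ for $a\ge1$.

\begin{lemma}\label{one}
Assume \eqref{ass}. Let $G$ be a non-random positive definite matrix with
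$\|G\|\le C/n$, and set $h=x'Gx$, $\tau=\trace G$ and
$\Lambda=\min\{1,|h-\tau|\}$. For admissible $w$ and any $u$, the following hold.
\begin{enumerate}
\item[(i)] $\E|h-\tau|^{r/2}\le C\varphi$.
\item[(ii)] $\big|\E\big[\psi(h)\{(w'\xi)(u'\xi)-w'u\}\big]\big|
\le C\big(|u|\,\bar\omega+|u_0|\,\bar\omega^{1/2}\big)$.
\item[(iii)] $\E\,\mm\big((w'\xi)^2\Lambda/\sqrt p\big)=o(1/n)$.
\item[(iv)] If the columns of a matrix $N$ satisfy $|N_j|^2\le C|b_j|^2/n$ for
$j\ge1$, then
$\E[(u'\xi)^2\min\{1,|N\xi|^2\}]\le C|u|^2(\|N\|_F^2+\omega)$.
\item[(v)] $\E[|u'\xi|^r\min\{1,|x|^2/n\}]\le C|u|^rK/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=BGB'$, so that $h=\xi'A\xi$, $Aw=0$, $\|A\|_F\le C\delta$ and
$A_{jj}\le C|b_j|^2/n$. Write $h=h_D+h_O$ with $h_D=\sum_jA_{jj}\xi_j^2$.
By \eqref{mom},
\begin{equation}\label{hdo}
\|h_O\|_r\le C\delta,\qquad\E|h_D-\tau|^{r/2}\le C\zeta p/n,
\end{equation}
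and (i) follows from \eqref{zeta}.

For $j\ge1$, a superscript $-j$ indicates that $\xi_j$ is replaced by zero. Let
$\kappa_j=(A\xi^{-j})_j^2/A_{jj}$, with $0/0=0$. Then $\kappa_j$ is independent
of $\xi_j$, and
\begin{equation}\label{hj}
|h-h^{-j}|\le2A_{jj}\xi_j^2+\kappa_j,\qquad
\|\kappa_j\|_{r/2}\le C(A^2)_{jj}/A_{jj}\le C/n.
\end{equation}

For (ii), use \eqref{dec}. By \eqref{hj},
$$
|\E[(\xi_j^2-1)\psi(h)]|\;=\;|\E[(\xi_j^2-1)(\psi(h)-\psi(h^{-j}))]|
\;\le\;C(\omega+1/n).
$$
As $\sum_j|w_ju_j|\le|u|$, this takes care of the diagonal part. For $Q_u$, write
$$
\psi(h)=\psi(h_D)+\psi'(\tau)h_O+\mathcal R,\qquad
|\mathcal R|\le2|h_O|\min\{1,|h_O|+|h_D-\tau|\},
$$
where the bound comes from the mean value theorem. H\"older's inequality with
exponents $r$, $r$ and $r/(r-2)\ge r/2$, together with \eqref{hdo}, gives
$\E|Q_u\mathcal R|\le C|u|\delta\varphi^{1-2/r}$. Next,
$$
|\E[Q_uh_O]|\;=\;2\Big|w'Au-\sum_jw_ju_jA_{jj}\Big|\;\le\;C|u|/n.
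$$
For the remaining term, use $\psi(h_D)=\int_0^\infty e^{-t}e^{-th_D}dt$.
With $m_j=\E[\xi_j\exp(-tA_{jj}\xi_j^2)]$, independence gives
$$
|\E[Q_ue^{-th_D}]|\;\le\;\Big(\sum_{j\ge1}|w_jm_j|\Big)
\Big(|u_0|+\sum_{k\ge1}|u_km_k|\Big).
$$
For $j\ge1$, we have $|m_j|\le\E[|\xi_j|\min\{1,tA_{jj}\xi_j^2\}]$. By
Cauchy--Schwarz, $m_j^2\le tA_{jj}\cdot C(1+t)\omega$, and hence
$\sum_{j\ge1}m_j^2\le C(1+t)^2\omega$. Another application of Cauchy--Schwarz
and integration over $t$ give
$|\E[Q_u\psi(h_D)]|\le C(|u|\omega+|u_0|\omega^{1/2})$. This proves (ii).

For the other parts, we separate the largest summand of $u'\xi$ from the rest.
Assume that $|u|=1$, let $Z_j=u_j\xi_j$, and set
$$
\Theta\;=\;1+\Big|\sum_jZ_j\mathbf 1\{|Z_j|\le1\}\Big|+\sum_j\mathbf 1\{|Z_j|>1\}.
$$
Both sums have independent terms bounded by one, mean at most two in absolute
value, and variance at most one. By Bernstein's inequality, every moment of
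$\Theta$ is bounded by a constant. Moreover,
$$
|u'\xi|\le\Theta\max\Big\{1,\max_{j\ge1}|Z_j|\Big\},\qquad|\Theta-\Theta^{-j}|\le1.
$$
Thus $\Theta\le\Theta_j:=\Theta^{-j}+1$, where $\Theta_j$ is independent of
$\xi_j$ and has bounded moments as well.

For (iii), take $u=w$. By \eqref{hj},
$\Lambda\le\Lambda_j+\min\{1,2A_{jj}\xi_j^2\}$, where
$\Lambda_j=\min\{1,|h^{-j}-\tau|+\kappa_j\}$ is independent of $\xi_j$. By (i) and
\eqref{hj}, $\E\Lambda_j^{r/2}\le C\varphi$. We have
\begin{align*}
\mm\Big(\frac{(w'\xi)^2\Lambda}{\sqrt p}\Big)
&\le\Theta^4\mm\Big(\frac\Lambda{\sqrt p}\Big)
+\sum_{j\ge1}\Theta_j^4\,\mm\Big(\frac{Z_j^2\Lambda}{\sqrt p}\Big)\\
&\le\frac{\Theta^4\Lambda^{r/2}}{p^{r/4}}
+4\sum_{j\ge1}\Theta_j^4\Big(\frac{|Z_j|^r\Lambda_j^{r/2}}{p^{r/4}}
+\frac{Z_j^2\min\{1,2A_{jj}\xi_j^2\}}{\sqrt p}\Big).
\end{align*}
Let $a=(r-2)/12$. Since $\Lambda,\Lambda_j\le1$, H\"older's inequality bounds
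$\E[\Theta^4\Lambda^{r/2}]$ and $\E[\Theta_j^4\Lambda_j^{r/2}]$ by
$C\varphi^{1-a}$. So $n$ times the expectation in (iii) is at most
$$
Cnp^{-r/4}\varphi^{1-a}+C\omega/\delta\;\le\;Cn^{-(r-2)/8}+o(1).
$$

For (iv), note that \eqref{mom} and Minkowski's inequality give
$\||N\xi|^2\|_{r/2}\le C\|N\|_F^2$. By H\"older's inequality,
$\E[\Theta^r|N\xi|^2]$ and $\E[\Theta_j^r|N\xi^{-j}|^2]$ are therefore at most
$C\|N\|_F^2$, for any matrix $N$. Now take expectations in
$$
(u'\xi)^2\min\{1,|N\xi|^2\}\le\Theta^2|N\xi|^2+2\sum_{j\ge1}\Theta_j^2Z_j^2
\big(|N\xi^{-j}|^2+\min\{1,|N_j|^2\xi_j^2\}\big).
$$
Part (v) follows from \eqref{mom} if $K=n$. If $K<n$, then \eqref{ass} gives
$$
|u'\xi|^r|x|^2\le\Theta^r|x|^2+\sum_{j\ge1}\Theta_j^r|Z_j|^r\big(2|x^{-j}|^2+4K\big).
$$
The right-hand side has expectation at most $C(q+K)\le CK$.
\end{proof}

We now turn to a sample. Let $\xi^{(1)},\dots,\xi^{(n)}$ be i.i.d.\ copies of
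$\xi$, let $x_i=B'\xi^{(i)}$, and consider responses $y_i=w^{(i)}{}'\xi^{(i)}$,
collected in $Y$, where $w^{(1)},\dots,w^{(n)}$ are arbitrary admissible
vectors. Let $S=\sum_kx_kx_k'$. With $c$ from Lemma~\ref{eig}, let $\Omega_i$ be the
event that the smallest eigenvalue of $S-x_ix_i'$ is at least $cn$, and let
$\Omega=\bigcap_i\Omega_i$. On $\Omega_i$, define
$$
G_i=(S-x_ix_i')^{-1},\quad h_i=x_i'G_ix_i,\quad\tau_i=\trace G_i,\quad
\hat\beta_i=G_i\sum_{k\ne i}x_ky_k,\quad g_i=x_i'\hat\beta_i,
$$
and set $\hat\beta_i=0$ elsewhere. Write $\hat\beta$ for the least squares
estimator from the full sample, and $\E_i$ for expectation over $\xi^{(i)}$
only. On $\Omega_i$, the Sherman--Morrison formula gives
\begin{equation}\label{upd}
\begin{gathered}
S^{-1}x_i=\psi(h_i)G_ix_i,\qquad
\hat\beta=\hat\beta_i+\psi(h_i)(y_i-g_i)G_ix_i,\\
\tau_i-\trace S^{-1}\;=\;\psi(h_i)|G_ix_i|^2\;\le\;(C/n)\min\{1,|x_i|^2/n\},
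\end{gathered}
\end{equation}
and including observation $i$ increases the residual sum of squares by
$\psi(h_i)(y_i-g_i)^2$. Moreover,
\begin{equation}\label{bad}
|\hat\beta_i|^2\le\frac Cn\sum_{k\ne i}y_k^2,\qquad
\E|\hat\beta_i|^r\le C,\qquad
\E[(1+|Y|)^r;\Omega^c]\le Ce^{-cn}.
\end{equation}
For the last bound, fix $k$. On $\Omega^c$, one of the Gram matrices that omit
observation $k$ and one further observation has an eigenvalue below $cn$. This
event is independent of $y_k$, and Lemma~\ref{eig} applies to it.

\begin{lemma}\label{deloc}
Assume \eqref{ass}. For each $i$, the vector $v=B\hat\beta_i$ satisfies
$$
\E|v|^2\le Cp/n,\qquad\E v_j^2\le C|b_j|^2\bar\omega\quad(j\ge0),\qquad
\E\sum_{j\ge1}|v_j|^r\le C\delta.
$$
For every admissible $w$, it follows that
\begin{equation}\label{diag}
\E\sum_{j\ge1}\big(|w_jv_j|^{r/2}+|v_j|^r\big)\;=\;o(p^{r/4}/n).
\end{equation}
\end{lemma}

\begin{proof}
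We treat three choices of a matrix $H$, with rows $H_j'$, and an exponent $a$:
$H=I_q$ and $a=2$; $H=b_j'/|b_j|$ (if $b_j\neq0$) and $a=2$; and $H=B$ without
its zeroth row and $a=r$. In each case $\|H\|\le1$. Put
$$
\mathcal M=\max_i\E|H\hat\beta_i|_a^a<\infty,\qquad
\mathcal H=\Big(\sum_j|H_j|^a\Big)^{2/a},
$$
and let $\phi$ be the map that applies $t\mapsto|t|^{a-1}\mathrm{sign}(t)$ to each
coordinate. With $k_i=HG_ix_i$, \eqref{upd} shows that, on $\Omega$,
$$
|H\hat\beta|_a^a\;=\;\sum_i\psi(h_i)\,y_i\,k_i'\phi(H\hat\beta).
$$
Fix $i$, let $f=H\hat\beta_i$, and drop the index $i$ elsewhere. Since
$H\hat\beta=f+\psi(h)(y-g)k$ and $\psi\le1$, the $i$-th summand is at most
$T_1+CT_2+CT_3$, where
\begin{align*}
T_1&=\psi(h)\,y\,k'\phi(f),\\
T_2&=\big(y^2+(y-g)^2\big)\,\psi(h)\sum_jk_j^2|f_j|^{a-2},\\
T_3&=\mathbf 1\{a>2\}\,\big(|y|^r+|y-g|^r\big)\,\psi(h)^{r/2}|k|_r^r.
\end{align*}
We bound these terms on $\Omega_i$. Note that $y-g=(w^{(i)}-v)'\xi$.

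We have $k'\phi(f)=u'\xi$ for $u=BGH'\phi(f)$. This vector is orthogonal to
$w^{(i)}$, and $|u|\le C|f|_a^{a-1}/n$. By Lemma~\ref{one}(ii),
$$
n|\E_iT_1|\;\le\;C\bar\omega^{1/2}|f|_a^{a-1}.
$$
For $T_2$, we may assume that $a=2$ or $f\ne0$. Let $\mathcal D$ be the diagonal
matrix with entries $(|f_j|/|f|_a)^{a-2}\le1$, with $\mathcal D=I$ if $a=2$, and
let $N=\sqrt n\,\mathcal D^{1/2}HGB'$. By \eqref{upd},
$$
\psi(h)\sum_jk_j^2|f_j|^{a-2}\;\le\;(C/n)\,|f|_a^{a-2}\min\{1,|N\xi|^2\}.
$$
Here $|N_j|^2\le C|b_j|^2/n$, and $\|N\|_F^2\le C\mathcal H/n$ by H\"older's
inequality. By Lemma~\ref{one}(iv),
$$
n\,\E_iT_2\;\le\;C(1+|v|^2)\,|f|_a^{a-2}\,(\mathcal H/n+\omega).
$$
For $a=r$, \eqref{upd} gives $\psi(h)\max_jk_j^2\le C\ell/n$, and hence
$\psi(h)^{r/2}|k|_r^r\le C(\zeta/n)\min\{1,|x|^2/n\}$. By Lemma~\ref{one}(v) and
\eqref{zeta},
$$
n\,\E_iT_3\;\le\;C(1+|v|^r)\,\delta.
$$

Passing from $\Omega$ to $\Omega_i$ in these expectations costs at most
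$Ce^{-cn}$ for $T_1$, by \eqref{bad}, and nothing for the non-negative terms
$T_2$ and $T_3$. Also, \eqref{upd} and \eqref{bad} give
$\mathcal M\le C\E[|H\hat\beta|_a^a;\Omega]+C/n$. Summing over $i$, and using
H\"older's inequality and $\E|v|^r\le C$, we arrive at
$$
\mathcal M\;\le\;C\Big(\bar\omega^{1/2}\mathcal M^{1-1/a}
+(\mathcal H/n+\omega)\mathcal M^{1-2/a}+\delta\,\mathbf 1\{a>2\}+1/n\Big).
$$
By Young's inequality,
$\mathcal M\le C(\bar\omega^{a/2}+(\mathcal H/n)^{a/2}+\delta\,\mathbf 1\{a>2\}+1/n)$.
In the three cases, $(\mathcal H/n)^{a/2}$ equals $q/n$, equals $1/n$, and is at
most $\zeta p/n\le C\delta$, respectively. This gives the three bounds.

For \eqref{diag}, note first that $\delta=o(p^{r/4}/n)$ because $r>2$. Next, use
Jensen's inequality, apply \eqref{hol} with $u_j=(\E v_j^2)^{1/2}$, and use
\eqref{zeta}, to get
$$
\E\sum_j|w_jv_j|^{r/2}\;\le\;C(p/n)^{1-r/4}(\ell\bar\omega)^{r/2-1}
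\;\le\;C\delta\,(n\bar\omega)^{r/2-1}.
$$
This is $o(p^{r/4}/n)$, since $n\bar\omega=o(\sqrt p)$.
\end{proof}

Let $P$ be the projection onto the column space of the matrix with rows $x_i'$,
and define
$$
W(Y)\;=\;\big(Y'PY-(q/n)Y'Y\big)/\sqrt p.
$$
Let $E=(e_1,\dots,e_n)'$ be the vector of errors from \eqref{std}.

\begin{lemma}\label{clt}
Assume \eqref{ass} and $p/n\to\rho_*$. Then $W(E)$ converges in law to
$N(0,2(1-\rho_*))$.
\end{lemma}

\begin{proof}
Let $W_i=W(Y)$ for the responses $y_k=\xi^{(k)}_{d+2}$, $k\le i$, and
$y_k=e_k$, $k>i$. All of them correspond to admissible vectors, and
$W_0=W(E)$. Given a design of full rank, $\sqrt p\,W_n$ is distributed as
$(1-q/n)\chi^2_q-(q/n)\chi^2_{n-q}$ with independent terms. So $W_n$ has the
asserted limit. It remains to show that
$\E\exp(\mathrm itW_0)-\E\exp(\mathrm itW_n)\to0$ for each fixed $t$.

The events $\mathcal A_i=\{\sum_{k>i}e_k^2\le2n\}$ increase with $i$, and
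$\P(\mathcal A_0^c)\to0$ by the von Bahr--Esseen inequality. Let
$$
\mathcal B_i\;=\;\mathcal A_i\cap\Omega_i\cap
\Big\{\sum_{k<i}(\xi^{(k)}_{d+2})^2\le2n\Big\}.
$$
This event does not involve observation $i$, and
$\P(\mathcal A_i\setminus\mathcal B_i)\le Ce^{-cn}$. Telescoping the expectations
$\E[\exp(\mathrm itW_i);\mathcal A_i]$, we obtain
$$
|\E e^{\mathrm itW_0}-\E e^{\mathrm itW_n}|\;\le\;
\sum_{i=1}^n\big|\E[e^{\mathrm itW_{i-1}}-e^{\mathrm itW_i};\mathcal B_i]\big|
+2\P(\mathcal A_0^c)+Cne^{-cn}.
$$
We show that each summand is $o(1/n)$.

Fix $i$, work on $\mathcal B_i$, and drop the index $i$. Let $v=B\hat\beta_i$, so
that $g=v'\xi$, and $|v|\le C$ by \eqref{bad}. Both $W_{i-1}$ and $W_i$ are the
sum of a common term that does not involve observation $i$ and of
$$
D\;=\;\frac{(1-q/n)\,y^2-\psi(h)(y-g)^2}{\sqrt p},\qquad y=w'\xi.
$$
They differ only in the admissible vector $w$. It therefore suffices to show that
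$\E_ie^{\mathrm itD}$ equals a quantity that does not depend on $w$, up to an
error whose absolute value has expectation $o(1/n)$ over $\mathcal B_i$.
We call such errors negligible. Write
$e^{\mathrm itD}=1+\mathrm itD+f(D)$.

For the linear term, apply Lemma~\ref{one}(ii) with $u=w$ and with $u=v$, noting
that $w'v=0$. This gives
$$
\sqrt p\;\E_iD\;=\;1-q/n-\E_i[\psi(h)(1+g^2)]
+O\big(\bar\omega+|v_0|\,\bar\omega^{1/2}\big).
$$
Since $\E v_0^2\le C\bar\omega$ and $\bar\omega/\sqrt p=o(1/n)$, the error in
$\E_iD$ is negligible.

For $f(D)$, let $\Gamma=\sum_{j\ne k}v_jv_k\xi_j\xi_k$ and
$V=2Q_v-\Gamma-|v|^2$, with $Q_v$ as in \eqref{dec}. Then $D=D_0+D_1$, where
$D_0=\psi(\tau)V/\sqrt p$ and
\begin{align*}
\sqrt p\,D_1\;=\;&\big(1-q/n-\psi(h)\big)y^2+\big(\psi(h)-\psi(\tau)\big)V\\
&+\psi(h)\sum_{j\ge1}(2w_jv_j-v_j^2)(\xi_j^2-1).
\end{align*}
By \eqref{mom}, $\E_i|V|^r\le C|v|^r$. Lemma~\ref{deloc} then gives
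$\E[D_0^2;\mathcal B_i]\le C/n$. We claim that
\begin{equation}\label{d1}
\E[\mm(D_1);\mathcal B_i]\;=\;o(1/n),
\end{equation}
and verify this for each of the three terms of $D_1$.

For the first, $|1-q/n-\psi(h)|\le|\varrho|+\Lambda$ with
$\varrho=1-q/n-\psi(\tau_i)$. The part with $\Lambda$ is covered by
Lemma~\ref{one}(iii). On $\Omega$, the diagonal entries of $P$ are
$1-\psi(h_k)$ and sum to $q$. Together with \eqref{upd}, this gives
$$
|\varrho|\;=\;\Big|\frac1n\sum_k\big(\psi(h_k)-\psi(\tau_i)\big)\Big|
\;\le\;\frac1n\sum_k|h_k-\tau_k|+\frac Cn.
$$
Hence $\E[|\varrho|^{r/2};\Omega_i]\le C\varphi$ by Lemma~\ref{one}(i) and
\eqref{bad}. As $\varrho$ does not involve observation $i$, it contributes at
most $C\varphi p^{-r/4}=o(1/n)$. For the second term, H\"older's inequality and
Lemma~\ref{one}(i) give
$\E_i[\Lambda^2V^2]/p\le C\varphi^{1-2/r}|v|^2/p$, which is negligible. The third
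term contributes $o(1/n)$ by $\mm(\cdot)\le|\cdot|^{r/2}$, \eqref{mom} and
\eqref{diag}. This proves \eqref{d1}.

Since $|f'(a)|\le C\min\{1,|a|\}$, we have
$$
|f(D)-f(D_0)|\;\le\;C\big(\mm(D_1)+\mm(D_1)^{1/2}|D_0|\big),
$$
which is negligible by \eqref{d1} and Cauchy--Schwarz. With $r'=\min\{r,3\}$,
$$
\E_i\big|f(D_0)+t^2D_0^2/2\big|\;\le\;C\,\E_i|D_0|^{r'}\;\le\;C|v|^2p^{-r'/2},
$$
which is negligible because $r'>2$ and $p\to\infty$. Finally, orthonormality of
the $\xi_j\xi_k$ and $w'v=0$ give
$$
\E_iV^2\;=\;4|v|^2+|v|^4+\E_i\Gamma^2-8\sum_jw_j^2v_j^2+8\sum_jw_jv_j^3.
$$
Only the last two sums depend on $w$. By Lemma~\ref{deloc} and Cauchy--Schwarz,
their absolute values have expectations over $\mathcal B_i$ of at most
$C\bar\omega$ and $C(\bar\omega p/n)^{1/2}$, respectively. Both are $o(p/n)$, so
their contribution to $\E_iD_0^2$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
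If $R$ has law $\nu_d$, then $|b_j|^2$, $1\le j\le d$, has the
Beta$(p/2,(d-p)/2)$ distribution. Its $k$-th moment is
$\prod_{m<k}(p+2m)/(d+2m)\le d^{-k}\E(\chi_p^2)^k$. Hence
$\E\exp(d|b_j|^2/4)\le2^{p/2}$ and $\P(d|b_j|^2>2p+8\log d)\le d^{-2}$. A union
bound gives the claim on $\nu_d(\mathbb U)$.

For $\Xi_n$, take any sequence of parameters that satisfies the restrictions in
the suprema, so that $\eta:=\eta(\ell)\to0$. By passing to subsequences, we may
assume that $p/n\to\rho_*\le\rho$, and that $p$ either diverges or is constant.

Suppose that $p\to\infty$. We first arrange for \eqref{ass} to hold. If $K<n$, we
modify each $\xi_j$ with $j\ge1$ and $b_j\ne0$ as follows. Let
$T_j=\sqrt K/|b_j|$, and let $\mathcal C$ be the union of $\{|\xi_j|>T_j\}$ and of an
independent event of probability $LT_j^{-r}$. Then
$LT_j^{-r}\le\P(\mathcal C)\le2LT_j^{-r}$. On $\mathcal C$, replace $\xi_j$ by
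$\E[\xi_j\mid\mathcal C]\pm\Var[\xi_j\mid\mathcal C]^{1/2}$ with an independent fair
sign. This preserves mean and variance. Because
$\E[\xi_j^2\mid\mathcal C]\le(L/\P(\mathcal C))^{2/r}\le T_j^2$, the new variable is
bounded by $\sqrt2\,T_j$ and its $r$-th absolute moment by $5L$. Doing this
independently for all $j$ and all observations leaves $B$, $w^e$ and $\bar v$
unchanged. It alters the sample with probability at most
$$
2Ln\sum_{j\ge1}|b_j|^rK^{-r/2}\;\le\;2Lnp\,\ell^{r/2-1}K^{-r/2}\;=\;2L\eta\;\to\;0.
$$
So we may assume the boundedness condition in \eqref{ass}. Whether $K<n$ or
$K=n$, we now have
$$
\min\{1,|b_j|^2\xi_j^2/n\}\;\le\;C\,(|b_j|^2\xi_j^2)^{r/2-1}K^{2-r/2}/n.
$$
Thus $\omega\le C\eta\delta=o(\delta)$, and \eqref{ass} holds.

The restriction on $\Delta$ implies that
\begin{equation}\label{loc}
n\Delta/p\to0,\qquad\Delta n^{2/r}/\sqrt p\to0,\qquad
n(\Delta/p)^{r/4}\ell^{r/2-1}\to0.
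\end{equation}
Indeed, the first two are immediate, and the third quantity is at most
$\gamma^{r/4}\eta\,(n\sqrt p/K^2)^{1-r/4}+\gamma_n^{r/4}$, where
$n\sqrt p/K^2\le p^{-1/2}$.

Let $\bar g_i=\bar v'\xi^{(i)}$. The von Bahr--Esseen inequality gives
$E'E=n+O_\P(n^{2/r})$ and $\sum_i\bar g_i^2=n\Delta+O_\P(\Delta n^{2/r})$. Decompose
$e_i\bar g_i$ as in \eqref{dec}. The off-diagonal parts sum to
$O_\P(\sqrt{n\Delta})$. By \eqref{hol}, the sum of the diagonal parts has absolute
moment of order $r/2$ at most $Cn\ell^{r/2-1}\Delta^{r/4}$. So \eqref{loc} gives
$\sum_ie_i\bar g_i=o_\P(\sqrt p)$. Also $|P_\iota Y|^2=O_\P(1)$, where $Y$ now denotes
the actual responses from \eqref{std}. With $W=W(E)$, we obtain
\begin{align*}
\hat s^2&=E'E/n-\sqrt p\,W/(n-q)\;=\;1+O_\P(n^{2/r-1}),\\
|(P-P_\iota)Y|^2&=\sqrt p\,W+(q/n)E'E+n\Delta+o_\P(\sqrt p).
\end{align*}
The design has full rank with probability tending to one, by Lemma~\ref{eig}.
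Using \eqref{loc} once more, and then Lemma~\ref{clt}, we conclude that
$$
\sqrt p\,\big(\hat F_n-1-n\Delta/p\big)\;=\;\frac W{1-\rho_*}+o_\P(1)
\;\xrightarrow{\;w\;}\;N\Big(0,\frac2{1-\rho_*}\Big).
$$
A variable with c.d.f.\ $F_{p,n-p-1,n\Delta}$ has the same limit, because
$n\Delta=o(p)$ and $\chi^2_p(n\Delta)$ can be represented as
$\chi_p^2+2\sqrt{n\Delta}\,N(0,1)+n\Delta$. P\'olya's theorem shows that
\eqref{xi1} tends to zero. The case $\Delta=0$ also gives
$\sqrt{p(1-\rho_*)/2}\,(F^{-1}_{p,n-p-1,0}(1-\alpha)-1)\to\Phi^{-1}(1-\alpha)$, so that
\eqref{xi2} tends to zero as well.

Now suppose that $p$ is constant. Then $n^{1-r/4}\ell^{r/2-1}\to0$, and in
particular $\ell\to0$. Moreover $n\Delta$ is bounded, and we may assume that
$\sqrt n\,B'\bar v$ converges. Let $u=Ba$ for a unit vector $a$ with $a_0=0$, and
decompose $e_i\,a'x_i$ as in \eqref{dec}. By \eqref{hol}, $n^{-1/2}$ times the sum
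of the diagonal parts has absolute moment of order $r/2$ at most
$Cn^{1-r/4}\ell^{r/2-1}\to0$. Further, $\E Q_u^2=1-2\sum_j(w_j^eu_j)^2\to1$ and
$\|Q_u\|_r\le C$. By Lyapunov's theorem and the Cram\'er--Wold device, the last $p$
coordinates of $n^{-1/2}\sum_ix_ie_i$ converge in law to $N(0,I_p)$, while the
zeroth is $O_\P(1)$. Since $S/n\to I_q$ and $\hat s^2\to1$ in probability,
$p\hat F_n$ converges in law to $\chi^2_p(\lim n\Delta)$. So does $p$ times a
variable with c.d.f.\ $F_{p,n-p-1,n\Delta}$, and P\'olya's theorem completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Write $\eta=\eta(p/d)$. Along a subsequence, $\eta\ge\eta_0>0$, and $p^{3/2}/n$
either diverges or is bounded. For a constant $C_0\ge1$ and a number $k>0$ to be
chosen, put $T^2=C_0Kd/p$ and $\pi=k/(nd)$. Let $\tilde z_j$ be the sum of an
$N(0,a_0^2)$ variable, $a_0^2=1-\pi T^2$, and an independent spike that equals
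$\pm T$ with probability $\pi/2$ each and zero otherwise. There is a constant
$\kappa>0$ such that $\pi T^r\le\kappa$ implies $a_0^2\ge1/2$ and
$\E|\tilde z_j|^r\le4$; the density is then bounded by one. With
$\kappa_1=\kappa C_0^{-r/2}$, the requirement $\pi T^r\le\kappa$ is equivalent to
\begin{equation}\label{kmax}
k\;\le\;\kappa_1\,\eta\,np^{3/2}/K^2.
\end{equation}

Let $R$ have law $\nu_d$. In this proof, $B$ is the $d\times p$ matrix with rows
$b_j'$ from Section~\ref{sub}, and $w=R'\Sigma^{1/2}\theta$. Then $[B,w]$ is a
uniformly distributed orthonormal frame. Let $J$ be the $n\times d$ matrix of
spikes. Up to affine transformations,
$$
X=a_0X_0+JB,\qquad Y=s_0Z+Y_0,\qquad Y_0=Jw,\qquad s_0^2=1+a_0^2,
$$
where $X_0$ and $Z$ have i.i.d.\ standard normal entries, and $X_0$, $Z$, $J$, $R$
are independent. Given $X_0$, $J$ and $R$, the statistic $\hat F_n$ is therefore
distributed as the ratio of the independent variables $\chi_p^2(\lambda_1)/p$ and
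$\chi^2_{n-q}(\lambda_2)/(n-q)$, where
$$
\lambda_1=|(P-P_\iota)Y_0|^2/s_0^2,\qquad\lambda_2=|(I_n-P)Y_0|^2/s_0^2,
\qquad P=P_{\iota,X}.
$$

Suppose first that $p^{3/2}/n\to\infty$, so that $K=n$. Take $C_0=2/(1-\rho)$ and
$k=\kappa_1\eta_*p^{3/2}/n$ with $\eta_*=\min\{\eta,\log n\}$. Then \eqref{kmax} holds,
$k\to\infty$ and $k=o(p)$. Given $w$, the sums $|Y_0|^2$ and
$\sum_{i,j}w_j^2\mathbf 1\{J_{ij}\ne0\}$ have means $C_0kn/p$ and $k/d$. Their
variances, divided by the squared means, are at most $3/n+d|w|_4^4/k$, and
$\E|w|_4^4\le3/d$. So both sums equal $1+o_\P(1)$ times their means.

Let $\mathcal J$ be the set of non-zero columns of $J$; its size is
$O_\P(k)=o_\P(p)$. Let $B_{\mathcal J}$ and $w_{\mathcal J}$ consist of the
corresponding rows. Given $J$, the matrix $B_{\mathcal J}'$ is distributed as the
first $p$ rows of $N(N'N)^{-1/2}$, where $N$ is a $d\times|\mathcal J|$ standard
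Gaussian matrix. All singular values of an $m\times m'$ standard Gaussian matrix
with $m'=o(m)$ are $(1+o_\P(1))\sqrt m$, uniformly \citep[Theorem~II.13]{Dav01}.
Hence those of $B_{\mathcal J}$ are $(1+o_\P(1))\sqrt{p/d}$. The minimum-norm
solution of $B_{\mathcal J}a=w_{\mathcal J}$ thus satisfies
$|a|^2\le(1+o_\P(1))k/p$ and $JBa=Y_0$. As $a$ is independent of $X_0$,
$$
|(I_n-P)Y_0|^2\;\le\;|Y_0-Xa|^2\;\le\;|X_0a|^2\;\le\;(1+o_\P(1))\,|Y_0|^2/C_0.
$$
Also $\E|P_\iota Y_0|^2=\pi T^2\le1$. Put
$\lambda=C_0kn/(ps_0^2)=C_0\kappa_1\eta_*\sqrt p/s_0^2$. We have shown that
$\lambda_1+\lambda_2=(1+o_\P(1))\lambda$ and $\lambda_2\le(1+o_\P(1))\lambda/C_0$. By
the choice of $C_0$,
$$
\frac{\lambda_1}p-\frac{\lambda_2}{n-q}\;\ge\;\Big(\frac12-o_\P(1)\Big)\frac\lambda p.
$$
Because $\lambda=O(\sqrt p\log n)$ and $p\ge n^{2/3}$, an expansion of the ratio shows
that
$$
\sqrt{p(1-p/n)/2}\;\Big(\hat F_n-1-\frac{\lambda_1}p+\frac{\lambda_2}{n-q}\Big)
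$$
is asymptotically standard normal. The rejection probability is therefore at least
$\Phi(-\Phi^{-1}(1-\alpha)+c\eta_*)-o(1)$. This proves both claims in the present case.

Suppose now that $p^{3/2}/n$ is bounded, so that $p/n\to0$ and
$cnp^{3/2}\le K^2\le np^{3/2}$. Take $k\le\kappa_1\eta_0$ constant; then \eqref{kmax}
holds. The number of spikes is asymptotically Poisson with mean $k$. Given that
there is none, the rejection probability is exactly $\alpha$.

Condition on there being exactly one spike, at position $(i,j)$, and let
$\varepsilon=(1-\alpha)/4$. The variables $w_j^2$ and $|b_j|^2$ are distributed as
$\chi^2_1/\chi^2_d$ and $\chi^2_p/\chi^2_d$, where each numerator is part of its
denominator. So there is a constant $c_1\in(0,1)$, depending only on
$\varepsilon$, such that
$$
c_1\le dw_j^2\le1/c_1\qquad\text{and}\qquad d|b_j|^2/p\ge c_1
$$
with probability at least $1-\varepsilon$. On this event,
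$t^2:=T^2|b_j|^2\ge c_1C_0K\to\infty$. For $a=b_j/|b_j|$, the vector $Xa$ equals
$a_0X_0a$ plus $\pm t$ in coordinate $i$. Projecting onto $(I_n-P_\iota)Xa$ shows
that, with probability tending to one,
$$
(P-P_\iota)_{ii}\;\ge\;\frac{((I_n-P_\iota)Xa)_i^2}{|Xa|^2}
\;\ge\;\frac18\min\{1,t^2/n\}\;\ge\;\frac{c_1K}{8n}.
$$
Since $Y_0$ has the single non-zero entry $\pm Tw_j$, we obtain
$\lambda_1\ge c_1^2C_0K^2/(16np)\ge c_2C_0\sqrt p$, where $c_2>0$ does not depend on
$C_0$. Also $\lambda_2\le C_0K/(c_1p)=O(\sqrt n)$, so the denominator of the ratio is
$1+o_\P(p^{-1/2})$. The critical value is at most $1+C/\sqrt p$, with $C$ not
depending on $C_0$. The variable $\chi^2_p(\lambda_1)$ is stochastically increasing
in $\lambda_1$, with mean $p+\lambda_1$ and variance $2p+4\lambda_1$. By Chebyshev's
inequality, we can thus fix $C_0$ so large that the rejection probability, given
one spike, is at least $1-2\varepsilon-o(1)=(1+\alpha)/2-o(1)$. Altogether, the
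rejection probability is at least
$$
e^{-k}\big(\alpha+k(1+\alpha)/2\big)-o(1).
$$
For sufficiently small $k$, the first term exceeds $\alpha$.
\end{proof}

\begin{remark}\normalfont\label{third}
When $p\to\infty$ and $K=n$, the proof of Theorem~\ref{t1} uses $\eta\to0$ only to
obtain \eqref{ass} and the last relation in \eqref{loc}. For $r<4$, that relation
already follows from $\eta=O(1)$. Now let $r=3$ and $p/n\to\rho_*>0$. Then
$\eta(1)=O(1)$, and
$$
\omega\;\le\;n^{-1/2}\max_{j\le d}\;
\E\big[|\tilde z_j|^3\min\{1,|\tilde z_j|/\sqrt n\}\big].
$$
If the variables $|\tilde z_j|^3$ are uniformly integrable, then this bound is
$o(\delta)$. The conclusion of Theorem~\ref{t1} then holds with
$\mathbb U=\mathcal O_d$ and arbitrary $d>p$, as claimed in Remark~\ref{prop}.
\end{remark}

\end{appendix}

\end{document}
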